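\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\D}{\Diamond}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Li}[1]{\mathbf{L}(#1)}
\newcommand{\lin}{\multimap}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\cons}{\mathbf{cons}}
\newcommand{\case}{\mathbf{case}}
\newcommand{\cond}[3]{\mathbf{if}\;#1\;\mathbf{then}\;#2\;\mathbf{else}\;#3}
\newcommand{\letin}[3]{\mathbf{let}\;#1=#2\;\mathbf{in}\;#3}
\newcommand{\push}{\mathtt{push}}
\newcommand{\pop}{\mathtt{pop}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\TISP}{\mathrm{TISP}}
\newcommand{\RAM}{\mathrm{RAM}}
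\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\Depth}{\mathrm{Depth}}
\newcommand{\Ptime}{\texttt{Ptime}}
\newcommand{\Pspace}{\texttt{Pspace}}
\newcommand{\Logspace}{\texttt{Logspace}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Time and space exponents of non-size-increasing\\
       polynomial time computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Hofmann's affine $\lambda$-calculus with iteration in all types, space
complexity can be read off the types. Programs in which lists of functions are
nested fewer than $d$ times decide every problem solvable in polynomial time and
space $n^d$, and only problems solvable in polynomial time and space
$n^{d+\eps}$. For $d=1$ the characterization is exact. In the presence of a list
destructor, the nesting depth of iterations determines the exponent of random
access time in the same way.
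\end{abstract}

\section{Introduction}

Hofmann~\cite{Hofmann99} introduced an affine typed $\lambda$-calculus, now
called LFPL, in which iteration is available in all types and may be nested
freely. Every list cell has to be paid for with a token, an element of a type
$\D$ without closed terms. He showed that the definable functions are
non-size-increasing and computable in polynomial time, and that they include all
non-size-increasing functions computable in polynomial time and linear space.
Aehlig and Schwichtenberg~\cite{AS} gave a syntactical proof of the time bound.
It attaches to each term a polynomial whose degree is at most the nesting depth
of its iterations.

An input of length $n$ brings only $n$ tokens, so one might expect linear space
to be the limit. But let $\push_a$ take a token from a supply and use it to put
$a$ in front of a list, and define
\[
\mathtt{pack}([\;]):=\mathtt{id},\qquad
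\mathtt{pack}([\,a\mid\ell\,]):=\push_a\circ\mathtt{pack}(\ell).
\]
The result remembers the list and holds none of its tokens. A list of $n$ such
functions stores $n^2$ bits, and can be packed in its turn. Using higher types
in this way, Hofmann~\cite{Hofmann02} showed that all \Ptime{} predicates are
definable. Glover and Hoffmann~\cite{GH} recently corrected and simplified the
proof, which they give for all non-size-increasing \Ptime{} functions.

These results say what can be defined. They leave open which types and how many
nested iterations a given problem needs. The completeness proofs use larger
types for larger polynomials, and it is not clear that they must: by repeated
composition, a function of one fixed type can grow to any polynomial size. Nor
is it clear whether the type discipline forces a higher degree on the programmer
than the problem requires. This is a quantitative form of the question, raised
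in~\cite{AS} for characterizations of \Ptime{} in general, of how directly
algorithms can be represented.

We show that the two syntactical parameters measure the two resources. The
\emph{rank} of a program is one more than the number of times that lists of
functions are nested in its types. Its \emph{depth} is the nesting depth of its
iterations. Write $\Rank_d$ and $\Depth_k$ for the languages decided with rank
at most $d$ and depth at most $k$, respectively, and $\TISP$ for simultaneous
time and space.
\begin{itemize}
\item Rank measures space (Theorems~\ref{thm-space} and~\ref{thm-turing}). For
all $d\ge1$ and $\eps>0$,
\[
\TISP(\poly,n^d)\subseteq\Rank_d\subseteq\TISP(\poly,n^{d+\eps}),
\qquad \Rank_1=\TISP(\poly,n).
\]
The order of the types plays no role. In particular, no finite set of types
suffices for \Ptime{} unless all of \Ptime{} can be decided in space $n^c$ for
one fixed $c$.
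\item Depth measures time (Corollary~\ref{cor-time} and
Theorem~\ref{thm-ram}). For random access time and $k\ge2$,
\[
\RAM(n^{k-\eps})\subseteq\Depth_k\subseteq\RAM(n^k).
\]
So the depth hierarchy is strict, and every problem has a program whose
syntactical time bound is its true exponent, rounded up to the next larger
integer.
\item One program can be economical in both respects
(Theorem~\ref{thm-turing}). A Turing machine with time $O(n^k)$ and space
$O(n^d)$ is simulated with depth $k$ and rank $d$.
\end{itemize}
The first item holds for the calculus of~\cite{AS} as it stands. For the other
two we add pattern matching on lists, as in~\cite{Hofmann00}. Without it the
simulations need one more level of iteration, and nothing else changes.

The main step is the upper bound on space. It cannot come from a bound on the
size of intermediate terms, since there is none that depends on the types alone.
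We show instead that affinity limits how much one part of a program can ever
tell the rest, and we recompute functions in place of storing them.

The closest precursor of this argument is the finite relational model
of~\cite{Hofmann02}, where a function that is used once is described by a single
argument and result. It serves there to bound general recursion by exponential
time. Evaluation by an exchange of messages, each justified by an earlier one,
comes from game semantics~\cite{HO} and the geometry of interaction.
Sch\"opp~\cite{Schoepp} used such ideas to obtain logarithmic space, and Dal
Lago~\cite{DalLago} to analyze linear higher-order recursion. Our recomputation
combines crossing sequences~\cite{Hennie} with checkpoints in the manner of
Bennett~\cite{Bennett}. Lemma~\ref{lem-constant} is related to Meyer auf der
Heide's conversion of black-white pebblings into black ones~\cite{MadH}, but
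here the graph of dependencies is not known in advance and is too large to be
stored.

In the other direction, storing data in functions is the idea
of~\cite{Hofmann02,GH}, and the polynomial clock is that of~\cite{Hofmann99}.
What we add is an arrangement in which a machine step contains no iteration at
all, so that the whole depth is spent on the clock.

Hierarchies that match the degree of the running time are known for first-order
ramified recursion~\cite{Leivant,Marion}, and Covino and Pani~\cite{CP} obtain
simultaneous bounds on time and space there by restricting composition. These
systems restrict the nesting of recursions that LFPL was designed to allow. For
programs without constructors, Jones~\cite{Jones} showed that each increase in
the order of types yields an exponential increase in power. The rank is the
corresponding parameter for LFPL, with a factor of $n$ in space at each level.

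\section{Types and terms}

\begin{defn}[Types and their rank]
Types are given by
\[
\rho,\sigma,\tau::=\D\mid\B\mid\sigma\lin\tau\mid\sigma\otimes\tau\mid
\sigma\times\tau\mid\Li{\tau}.
\]
We call $\sigma\lin\tau$ and $\sigma\times\tau$ \emph{function types}. Let
$\alt(\tau)$ be the largest $m$ such that some branch of the syntax tree of
$\tau$, read from the root, meets a list type, later a function type, later a
list type, and so on, with $m$ occurrences of each. The \emph{rank} of $\tau$ is
$\alt(\tau)+1$.
\end{defn}

Thus $\Li{\Li{\B}}$ and $(\Li{\B}\lin\Li{\B})\lin\B$ have rank $1$, while
$\Li{\Li{\B}\lin\Li{\B}}$ and $\Li{\Li{\B\lin\B}}$ have rank $2$. The rank of a
type formed by $\lin$, $\otimes$ or $\times$ is the larger of the ranks of its
constituents. We count $\sigma\times\tau$ as a function type because an element
of it computes just one component, on demand.

\begin{defn}[Terms]
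Terms are built from typed variables and the constants $\true^{\B}$,
$\false^{\B}$ and $\nil^{\Li{\tau}}$ as follows.
\[
\begin{array}{ll@{\qquad}ll}
\lambda x^\sigma.\,t^\tau & :\sigma\lin\tau &
t^{\sigma\lin\tau}s^\sigma & :\tau\\
\langle s^\sigma,t^\tau\rangle & :\sigma\times\tau &
t^{\sigma\times\tau}\true:\sigma,\quad t^{\sigma\times\tau}\false & :\tau\\
s^\sigma\otimes t^\tau & :\sigma\otimes\tau &
\letin{x^\sigma\otimes y^\tau}{s^{\sigma\otimes\tau}}{t^\rho} & :\rho\\
\cons(r^\D,s^\tau,t^{\Li{\tau}}) & :\Li{\tau} &
\case(r^{\Li{\tau}};\,s^\rho;\,x^\D,y^\tau,z^{\Li{\tau}}.\,t^\rho) & :\rho\\
\cond{r^\B}{s^\rho}{t^\rho} & :\rho &
t^{\Li{\tau}}\{h^{\D\lin\tau\lin\rho\lin\rho}\} & :\rho\lin\rho
\end{array}
\]
The \emph{step term} $h$ must be closed. In every construct the immediate
subterms must have disjoint sets of free variables, not counting those bound by
the construct. As the only exceptions, variables may be shared between the two
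components of a pair and between the two branches of $\mathbf{if}$ or $\case$.
A term without $\case$ is called \emph{pure}.
\end{defn}

Up to notation, the pure terms are those of~\cite[Section~2]{AS}. Terms have
their set-theoretic meaning, with $\D$ a one-point set $\{\diamond\}$. For a
list $\ell$ with entries $a_1,\dots,a_m$, the iteration $\ell\{h\}$ maps $z$ to
$h\diamond a_1\,(\dots(h\diamond a_m\,z))$. The term $\case(r;\,s;\,x,y,z.\,t)$
means $s$ if $r$ is empty, and otherwise $t$ with $x,y,z$ bound to the first
token, the head and the tail of $r$.

\begin{defn}[Depth and rank of a term]
The \emph{depth} of a term is the nesting depth of its braces. Its \emph{rank}
is the largest rank of the type of a subterm. A \emph{program} is a closed term
of type $\Li{\B}\lin\B$; it decides a language in the obvious way. For
$k,d\ge1$, let $\Depth_k$ and $\Rank_d$ be the classes of languages decided by
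programs of depth at most $k$ and of rank at most $d$, respectively.
\end{defn}

For instance, insertion sort as programmed in~\cite{AS} iterates at a function
type, but has rank $1$ for boolean entries. The next lemma shows that $\Rank_d$
does not change if we admit only pure programs.

\begin{lem}[Elimination of $\case$]\label{lem-pure}
Every term of depth $k$ and rank $d$ has the same meaning as a pure term of
depth at most $k+1$ and rank at most $d$.
\end{lem}
\begin{proof}
Consider $\case(r;\,s;\,x,y,z.\,t)$ of type $\rho$, with $r$ of type
$\Li{\tau}$. Put $\kappa:=\rho\times(\D\lin\tau\lin\Li{\tau}\lin\rho)$ and
iterate at the type $\Li{\tau}\times(\kappa\lin\rho)$ with
\[
b:=\langle\nil,\;\lambda c.\,c\,\true\rangle,\qquad
h:=\lambda x,y,p.\,\langle\cons(x,y,p\,\true),\;
   \lambda c.\,c\,\false\,x\,y\,(p\,\true)\rangle .
\]
By induction on the list, the first component of $r\{h\}\,b$ is $r$ and the
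second performs the case distinction. So we may use
$r\{h\}\,b\,\false\,\langle s,\lambda x,y,z.\,t\rangle$. The new braces enclose
only $h$, which has depth $0$, and no new list type occurs.
\end{proof}

We write $\TISP(T,S)$ for the languages decided by a multitape Turing machine in
time $O(T)$ and simultaneously in space $O(S)$, and $\TISP(\poly,S)$ for the
union over all polynomials $T$. By $\RAM(T)$ we mean time $O(T)$ on a unit cost
random access machine with words of $O(\log n)$ bits and the usual arithmetical
and logical instructions. Throughout, $n$ is the length of the input. Constants
hidden in $O(\cdot)$ may depend on the program and on $\eps$, which we may take
to be rational and less than $1$.

\section{Evaluation}

In this section and the next we fix a program $t$ of depth at most $k$ and rank
at most $d$, and an input of length $n\ge2$. No list will ever have more than
$n$ entries, so all iterations can be written out in advance.

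\begin{defn}[Unfolding]
Working from the inside out, replace every subterm $s\{h\}$ of $t$ by
$(\lambda l,z.\,I_n)\,s$, where
\[
I_0:=\case(l;\,z;\,x,y,l.\,z),\qquad
I_{j+1}:=\case(l;\,z;\,x,y,l.\,h\,x\,y\,I_j).
\]
Also rewrite every pair $\langle r,s\rangle$ as $\lambda x.\,\cond{x}{r}{s}$
with a fresh $x$. This abstraction keeps the type of the pair, and its body has
the type of whichever branch is selected. Let $T$ be the result, applied to a
variable for the input. The \emph{nodes} are the occurrences of subterms in $T$.
We number them $1,\dots,M$ in preorder, taking children from left to right.
\end{defn}

\begin{lem}[Shape]\label{lem-shape}
We have $M=O(n^k)$. Every node has $O(1)$ free variables. The types of the nodes
have rank at most $d$ and come from a finite set independent of $n$. For every
$i$, the nodes with numbers greater than $i$ form the union of $O(1)$ subtrees.
\end{lem}
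\begin{proof}
The first three claims follow by induction on $t$, since $I_n$ consists of $n$
copies of the closed term $h$ and $O(n)$ further nodes.

Call an edge \emph{light} if it leads to a child other than the last. The path
from $I_{j+1}$ to $I_j$ has no light edge. Hence, again by induction on $t$,
every branch of $T$ has $O(1)$ light edges. The nodes after $i$ are those in the
subtrees rooted at the children of $i$, and at the later siblings of $i$ and of
its ancestors. Only a node reached by a light edge has later siblings, and it
has at most two.
\end{proof}

The term $T$ can be written out by $k$ nested loops, in time $O(n^k)$ on a
random access machine, or in space $O(\log n)$. So the form, the parent, the
children and the free variables of a given node can be recomputed in logarithmic
space whenever they are needed.

\begin{defn}[Evaluation]\label{def-eval}
\emph{Values} are $\diamond$, $\true$, $\false$, $\nil$, $\cons(\diamond,u,v)$,
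$u\otimes v$, and \emph{closures} $[p,\eta]$, where $p$ is an abstraction node
and $\eta$ an environment for $p$. An \emph{environment} for a node assigns
values of the right types to exactly its free variables; the necessary
restrictions are understood below. A node is evaluated in an environment $\eta$
as follows.
\begin{itemize}
\item A variable yields its value, a constant itself, and an abstraction $p$ the
closure $[p,\eta]$.
\item For $\cons$ and $\otimes$, evaluate the children and combine their values.
\item For $\mathbf{if}$, $\mathbf{let}$ and $\case$, evaluate the first child.
Then evaluate the appropriate other child, with $\eta$ extended by the
components of the value found.
\item For an application, evaluate the children to $[p,\theta]$ and $v$. Then
\emph{call} $p$, that is, evaluate its body in $\theta$ extended by $v$.
\end{itemize}
\end{defn}

\begin{lem}[Affinity]\label{lem-affine}
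The evaluation of $T$ terminates. Every node is evaluated at most once, and so
every abstraction is called at most once. Every value and every environment that
occurs contains at most $n$ list cells.
\end{lem}
\begin{proof}
To a value or environment we assign a multiset $R$ of resources. It is additive
over components, with $R(\diamond)=\{\diamond\}$ and $R$ empty for the other
constants. For a closure, $R([p,\theta])$ consists of $R(\theta)$ and the nodes
strictly below $p$. Let $R(s,\eta)$ consist of $R(\eta)$ and the nodes of the
subtree $s$.

We show by induction on the size of $R(s,\eta)$ that the evaluation of $s$ in
$\eta$ ends with a value $v$ of the type of $s$, that
\[
E+R(v)\subseteq R(s,\eta)
\]
for the multiset $E$ of nodes evaluated on the way, and that
$R(s',\eta')\subseteq R(s,\eta)$ for each of these evaluations $(s',\eta')$.

This is immediate for variables, constants and abstractions. Let $s$ be an
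application $s_1s_2$. The children have disjoint free variables, so
$R(s,\eta)=\{s\}+R(s_1,\eta_1)+R(s_2,\eta_2)$ for the restrictions $\eta_i$ of
$\eta$. The induction hypothesis gives $E_i+R(v_i)\subseteq R(s_i,\eta_i)$. The
body of the closure $v_1$ is then evaluated with resources contained in
$R(v_1)+R(v_2)$. So the hypothesis applies to it as well, and adding up gives
the claim. For $\mathbf{if}$, $\mathbf{let}$ and $\case$ the second evaluation
uses only the resources of the first value, the nodes of its own subtree, and
the part of $\eta$ not given to the first child. We conclude in the same way.
For $\cons$ and $\otimes$ we just add up.

At the start, the resources are $n$ tokens and one copy of each node. Every list
cell contains a token, and the lemma follows.
\end{proof}

\begin{lem}[Correctness]
The evaluation of $T$ yields the value of $t$ on the input.
\end{lem}
\begin{proof}
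Give each node the meaning it has when every $I_j$ is read as $l\{h\}\,z$, and
identify a pair with the function on $\{\true,\false\}$ that returns its
components. A closure means what its abstraction means in its environment. By
induction on the evaluation, every node evaluates to a value with the meaning of
that node. For $I_{j+1}$ this is the recursion equation of iteration. For $I_0$
it holds if $l$ is empty, and this is always so: $I_n$ is entered with a list of
at most $n$ entries by Lemma~\ref{lem-affine}, and $I_j$ is entered only from
$I_{j+1}$, with the tail of its list. The other cases are immediate.
\end{proof}

With values held by pointers, each node costs constant time. This recovers the
degree bound of~\cite{AS}, now in the presence of $\case$.

\begin{cor}\label{cor-time}
$\Depth_k\subseteq\RAM(n^k)$.\qed
\end{cor}

\section{Width of evaluations}

The plan for the space bound is as follows. A closure may contain other
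closures, and so be far too large to store. But an abstraction is evaluated only
once, so its environment can stay at its node while only the number of the node
is handed on. Evaluation then becomes a conversation among the nodes, in
messages of size about $n$. A subtree takes part in this conversation through
its initial environment, its result, and calls to the closures that have passed
its boundary. Each closure is called at most once, and the call and its answer
have smaller types. The number of messages can therefore be multiplied by $n$
only where a list contains functions, which gives $O(n^{d-1})$ messages in all.
A part of $T$ can be represented by the messages it has received so far. When it
is addressed again, we replay them.

\begin{defn}[Messages]
The \emph{name} of a closure $[p,\eta]$ is $p$. A \emph{message} consists of its
kind, its sender, its addressee, and a \emph{content}, in which closures are
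replaced by their names. There are four kinds.
\begin{itemize}
\item A \emph{request} goes from a node to a child and contains an environment.
\item A \emph{result} goes from a node to its parent and contains a value.
\item A \emph{call} goes from an application to an abstraction and contains the
argument.
\item An \emph{answer} goes back from the abstraction and contains the value of
its body.
\end{itemize}
An abstraction responds to a request with its own name. When called, it extends
the environment of that request by the argument and sends a request to its body.
It passes the result to the caller as the answer. The other nodes act as in
Definition~\ref{def-eval}. An additional node $0$ sends the input to the root
and receives the final result.
\end{defn}

By Lemma~\ref{lem-affine} a name determines its closure, so this is the same
evaluation as before. Exactly one message is under way at any time. What a node
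sends is determined by the node and the messages it has received. We regard an
environment as the tensor of its entries. Then each content has a type of rank
at most $d$, from a finite set independent of $n$.

\begin{lem}[Size of messages]\label{lem-size}
Every message can be written with $O(n\log n)$ bits, and with $O(n)$ bits if
$d=1$.
\end{lem}
\begin{proof}
A content has at most $n$ list cells. As its type is of bounded size, it
consists of $O(n)$ constructors and names. A name takes $O(\log n)$ bits. If
$d=1$, no function type occurs within a list type, and there are only $O(1)$
names.
\end{proof}

\begin{lem}[Number of messages]\label{lem-traffic}
For every subtree of $T$, only $O(n^{d-1})$ messages have exactly one of sender
and addressee in the subtree.
\end{lem}
\begin{proof}
Call these messages \emph{crossing}. Apart from the request to the root of the
subtree and its result, they are calls and the answers to these calls.

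Consider a crossing call from $q$ to $p$. A node can only send its own name or
names it has received. So the name $p$ has reached $q$ through a chain of
messages starting at $p$, and one of these is crossing. Choose such a message
and make it the \emph{parent} of the call and of its answer. Parents come
earlier than their children, so the crossing messages form a forest with at most
two roots. Since $p$ is called at most once, an occurrence of a name in a
message accounts for at most two children.

We claim that a message with content of type $\sigma$ has $O(n^{\alt(\sigma)})$
descendants, itself included, and use induction on $\sigma$. Each name in the
content belongs to one of the outermost occurrences $\varphi$ of a function type
in $\sigma$, and is the name of an abstraction of type $\varphi$. The contents
of the corresponding call and answer have as their types constituents of
$\varphi$, except that the call to a pair contains a boolean and has no
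children. By the induction hypothesis, the name therefore accounts for
$O(n^{\alt(\varphi)})$ descendants.

If $\varphi$ does not lie within a list type, one name belongs to it, and
$\alt(\varphi)\le\alt(\sigma)$. If it does, at most one name belongs to it for
each cell of the innermost enclosing list type. Then there are at most $n$ such
names, and $\alt(\varphi)+1\le\alt(\sigma)$. Summing over the boundedly many
$\varphi$ proves the claim. For the two roots we have $\alt(\sigma)\le d-1$.
\end{proof}

Now arrange the nodes $0,\dots,M$ on a line and let every message travel to its
addressee one position at a time. A node simply forwards a message that is not
addressed to it. From here on a message also records the step it is taking, and
we call the sequence of all these steps the \emph{run}. A \emph{cut} is the gap
between two neighbors.

A message crosses the cut between $i$ and $i+1$ only if exactly one of its
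sender and addressee is greater than $i$. It is then crossing for one of the
$O(1)$ subtrees given by Lemma~\ref{lem-shape}. So there are bounds $w$ and
$S\ge n$ such that every cut is crossed at most $w$ times, every message has at
most $S$ bits, and
\begin{equation}\label{eq-width}
w=O(n^{d-1}),\qquad S=O(n\log n),\qquad S=O(n)\ \text{ if }d=1.
\end{equation}

Let $J\subseteq\{1,\dots,M\}$ be an interval. In the run, messages alternately
enter and leave $J$, and at most $2w$ enter it. An \emph{entry list} of $J$ is
an initial segment of the sequence of messages entering $J$. The \emph{reply} to
a nonempty entry list is the first message to leave $J$ after the last message
of the list has entered. For a single node, replies can be computed directly, in
polynomial time and space $O(wS)$. For $J=\{1,\dots,M\}$ the input forms an
entry list, and its reply contains the output of the program.

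\begin{lem}[Arbitrary width]\label{lem-replay}
For every $\eps>0$, replies can be computed in polynomial time and space
$O(n^\eps wS)$.
\end{lem}
\begin{proof}
Put $b:=\lceil n^\eps\rceil$. Given an interval $J$ with more than one node and
an entry list $H$, divide $J$ into at most $b$ parts of length at most
$\lceil|J|/b\rceil$. Keep an entry list for each part, initially empty. Start
with the first message of $H$. As long as the message at hand enters a part,
append it to the list of that part and replace it by the reply, which is
computed recursively. When the message at hand leaves $J$, continue with the
next message of $H$, or return it if $H$ is exhausted.

By induction, this retraces exactly the messages of the run that enter or leave
the parts. It makes at most $2bw$ recursive calls and stores $O(bwS)$ bits. The
depth of the recursion is at most $\lceil\log_b M\rceil=O(k/\eps)$, which is a
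constant.
\end{proof}

For rank $1$ the width is constant, and we can avoid the factor $n^\eps$ by a
recursion on the number of crossings.

\begin{lem}[Constant width]\label{lem-constant}
If $w$ is independent of $n$, replies can be computed in polynomial time and
space $O(S)$.
\end{lem}
\begin{proof}
For $r=0,\dots,w$ we define a procedure $P_r$ that takes an interval $J$ and an
entry list $H$, with the following specification. Consider the run up to the
reply to $H$. If some cut inside $J$ is crossed $r+1$ times in this period,
$P_r$ \emph{reports} the cut at which this happens first. Otherwise it returns
the reply. Thus $P_w$ always returns the reply.

The procedure $P_0$ hands the messages of $H$ to the end nodes of $J$, keeping
an entry list for each of them. It reports as soon as one of their replies
crosses a cut inside $J$.

For $r\ge1$, the procedure $P_r$ follows the run in stages. Call a cut inside
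$J$ \emph{closed} once it has been crossed $r$ times. The closed cuts divide $J$
into \emph{pieces}. At the start of a stage no cut inside $J$ has been crossed
more than $r$ times, and a message has just entered the \emph{current} piece
$K$. We hold the end points and the entry lists, up to this moment, of three
pieces only: the first, the last and the current one. Initially $J$ is the only
piece, and its list is the first message of $H$.

In each stage we apply $P_{r-1}$ to $K$ and its list. No cut inside $K$ has been
crossed $r$ times so far, so any report concerns the future. There are three
cases.

\textbf{Case} the reply leaves $J$. If $H$ is exhausted, return this reply.
Otherwise the next message of $H$ enters the first or the last piece. Append it
to the list of that piece, which becomes current.

\textbf{Case} the reply crosses a closed cut. This is the first time that a cut
inside $J$ is crossed $r+1$ times. Report the cut.

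\textbf{Case} a cut $c$ is reported. Then $c$ is the next cut to become closed.
Split $K$ at $c$ into $K'$ and $K''$. Retrace the entry list of $K$ over these
two parts as in Lemma~\ref{lem-replay}, using $P_{r-1}$ for their replies, and
stop when $c$ is crossed for the $r$-th time. None of these calls reports, since
up to that moment no cut inside $K'$ or $K''$ has been crossed $r$ times. We now
have the entry lists of the new pieces $K'$ and $K''$. The one just entered
becomes current. Discard all lists except those of the first, the last and the
current piece.

A discarded list is never needed, because its piece can be entered again only
across a closed cut, and then $P_r$ stops. Every stage closes a cut, consumes a
message of $H$, or ends the procedure. So there are $O(M+w)$ stages, each with
$O(w)$ calls of $P_{r-1}$, and $P_r$ itself stores $O(wS)$ bits. With $w+1$
levels of recursion, the time is polynomial and the space is $O(w^2S)=O(S)$.
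\end{proof}

\begin{thm}[Space bound]\label{thm-space}
For all $d\ge1$ and $\eps>0$ we have $\Rank_d\subseteq\TISP(\poly,n^{d+\eps})$.
Moreover $\Rank_1\subseteq\TISP(\poly,n)$.
\end{thm}
\begin{proof}
Insert \eqref{eq-width} into Lemma~\ref{lem-replay}, used with $\eps/2$, and
into Lemma~\ref{lem-constant}.
\end{proof}

The depth of the program affects only the constant factor in the space bound and
the degree of the running time.

\section{Simulation of machines}

For the converse inclusions we isolate what a term without braces can do in one
step. It can move a function from one list to another, compose it with a further
operation, or call it. The following machines do just this.

\begin{defn}[Parcel machines]
An \emph{item} of level $0$ is a letter from a finite alphabet. An item of level
$j+1$, also called a \emph{parcel}, is a finite sequence of items of level $j$.
A \emph{parcel machine} of height $d$ has a finite control and finitely many
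stacks, each for items of one fixed level less than $d$. In one step it can
\begin{itemize}
\item test a stack for emptiness, or read the top letter of a stack of level
$0$;
\item push a letter or an empty parcel, discard a top item, or move it to
another stack of the same level;
\item \emph{wrap}: remove the top item of a stack of level $j$ and add it at the
end of the top parcel of a stack of level $j+1$;
\item \emph{unwrap}: remove the top parcel $(a_1,\dots,a_r)$ of a stack of level
$j+1$ and push $a_r,\dots,a_1$ onto a stack of level $j$.
\end{itemize}
Initially one stack holds the input, first letter on top, and the others are
empty. The \emph{load} is the total number of items on the stacks, where a
parcel counts as one item.
\end{defn}

\begin{prop}\label{prop-parcel}
Let $k,d\ge1$. A language decided by a parcel machine of height $d$ in $O(n^k)$
steps with load $O(n)$ is decided by a program of depth at most $k$ and rank at
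most $d$.
\end{prop}
\begin{proof}
Choose an integer $C\ge1$ such that for $n\ge1$ the machine takes at most $Cn^k$
steps and has load at most $Cn$. Inputs shorter than $k+1$ are recognized by
nested uses of $\case$ and decided by a table; longer inputs are put together
again. So assume $n\ge k+1$, and put
\[
c:=2C(k+1),\qquad m:=\lfloor n/(k+1)\rfloor\ge n/(2k+2).
\]

\emph{Stacks.} Spare tokens are kept in a \emph{supply} of type $U:=\Li{\B}$.
Writing $\tau^c$ for a tensor power, let $A_0$ be a power of $\B$ that codes the
letters, and define
\[
S_j:=\B^c\otimes A_j^c\otimes\Li{A_j^c},\qquad
R_j:=S_j\otimes U,\qquad A_{j+1}:=R_j\lin R_j .
\]
Items of level $j$ will be represented in $A_j$. Every $A_j$ has a closed term
of depth $0$, which we use as a filler. A stack of $qc+r$ items, $0\le r<c$, is
represented in $S_j$. The first component records $r$, the second holds the top
$r$ items and fillers, and the list holds the other items in $q$ cells.

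There are closed terms of depth $0$
\[
\push_j:A_j\lin R_j\lin R_j,\qquad \pop_j:R_j\lin A_j\otimes R_j,
\]
and one that tests for emptiness and returns the stack. They branch on $r$. If
$r=c-1$, then $\push_j$ takes a token from the supply by $\case$ and makes a new
list cell out of the $c$ items. If $r=0$, then $\pop_j$ opens the first cell by
$\case$ and puts its token into the supply. In the remaining cases they exchange
an item with a filler. If the required token or item is missing, they leave the
stack as it is, and $\pop_j$ returns a filler.

\emph{Parcels.} The parcel $(a_1,\dots,a_r)$ of level $j+1$ is represented by
\[
\push_j\,a_1\circ\dots\circ\push_j\,a_r ,
\]
where the $a_i$ stand for their representations. The empty parcel is the
identity. Wrapping $a$ into $f$ gives $\lambda u.\,f\,(\push_j\,a\,u)$, and to
unwrap $f$ we apply it to a stack and the supply. Neither operation needs
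braces.

Let $K$ be the tensor of some booleans for the control state, the stacks, and
one supply. As booleans can be copied by $\mathbf{if}$, one move of the machine
is given by a closed term $\mathtt{step}:K\lin K$ of depth $0$. We let it leave
halting configurations unchanged. The number of cells in the stacks and the
supply together is invariant, and the stacks never need more than $Cn/c\le m$
cells. Hence the simulation is correct if this invariant number is at least $m$.

\emph{Clock.} For a closed term $F:\rho\lin\rho$ define the closed term
$F^\sharp:U\otimes\rho\lin U\otimes\rho$ by
\[
F^\sharp(u\otimes s):=
u\{\lambda x,y,p.\,\letin{u'\otimes s'}{p}{\cons(x,y,u')\otimes F s'}\}\,
(\nil\otimes s).
\]
It applies $F$ once for every entry of $u$ and returns $u$ intact. Its depth
exceeds that of $F$ by one. Start from the $C(2k+2)^k$-fold composition of
$\mathtt{step}$ and apply $\sharp$ to it $k$ times. Given $k$ lists of length at
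least $m$, the resulting term of depth $k$ performs at least $Cn^k$ moves.

\emph{Initialization.} One iteration over the input, with a step term of depth
$0$, deals out the tokens in turn to the supply and the $k$ clock lists,
beginning with the supply. It also pushes the input letters, from last to first,
onto the input stack. When the $i$-th push is made, the supply has received
$\lceil i/(k+1)\rceil\ge\lfloor i/c\rfloor$ tokens, which is enough. Each of the
$k+1$ lists receives at least $m$ tokens in all. We then run the clock and read
the answer from the control state.

The program has depth $k$. Its only list types are $U$ and the $\Li{A_j^c}$ with
$j<d$, and $\Li{A_j^c}$ has rank $j+1$ by induction on $j$.
\end{proof}

\begin{thm}[Turing machines]\label{thm-turing}
For $k,d\ge1$, every language in $\TISP(n^k,n^d)$ is decided by a program of
depth at most $k$ and rank at most $d$. In particular
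$\TISP(\poly,n^d)\subseteq\Rank_d$, and $\Rank_1=\TISP(\poly,n)$.
\end{thm}
\begin{proof}
A tape amounts to two stacks. By Proposition~\ref{prop-parcel} it suffices to
implement a stack of $O(n^d)$ letters on a parcel machine of height $d$, with
load $O(n)$ and constant amortized time for each operation.

We use stacks $V_0,\dots,V_{d-1}$ of levels $0,\dots,d-1$, in which every parcel
has exactly $n$ items. The represented stack consists, from the top, of the
letters in $V_0$, the letters contained in $V_1$, and so on. It is empty if all
$V_j$ are. Operations go to $V_0$, and for $j<d-1$ we reorganize $V_j$ in two
situations.
\begin{itemize}
\item If a push brings $V_j$ to $2n$ items, set the upper $n$ aside, wrap the
lower $n$ into a new parcel, push this onto $V_{j+1}$, and put the upper items
back.
\item If an item is to be taken from $V_j$ while it is empty, first take a
parcel from $V_{j+1}$ and unwrap it onto $V_j$.
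\end{itemize}
The operations on $V_{j+1}$ are subject to the same rules. Further stacks of
level $0$ hold $n$ and the numbers $2n-|V_j|$ in unary. They take $O(n)$ steps
to set up, and allow us to detect both situations in constant time.

A reorganization costs $O(n)$ steps and one operation on $V_{j+1}$, and it
leaves $n$ items on $V_j$. Hence $N$ operations on $V_j$ cause at most $N/n$
reorganizations of $V_j$, that is, $O(N)$ steps and at most $N/n$ operations on
$V_{j+1}$. The total time is therefore linear in $n$ and the number of
operations on $V_0$. The stack $V_{d-1}$ holds $O(n^d)/n^{d-1}=O(n)$ items, and
all others hold at most $2n$. The last claim now follows with
Theorem~\ref{thm-space}.
\end{proof}

For $d=1$ the program just constructed iterates only at types that contain no
function type. So every program of rank $1$, however high the order of its
types, is equivalent to a first-order one.

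Higher ranks can also be spent on fast access to memory.

\begin{thm}[Random access machines]\label{thm-ram}
For $k\ge2$ and $\eps>0$ we have $\RAM(n^{k-\eps})\subseteq\Depth_k$.
\end{thm}
\begin{proof}
Put $\beta:=\lceil(\eps/2)\log_2 n\rceil$ and divide addresses into $e$ digits
of $\beta$ bits, where $e$ is a constant. A word is stored as a parcel of level
$1$. For $1\le j\le e$, a \emph{table} of level $j+1$ is a parcel of $2^\beta$
items of level $j$. On every level the empty parcel stands for a part of the
memory that contains only zeros. The whole memory is one item of level $e+1$.
Stacks of level $0$ serve as Turing tapes for the registers, the counters and
the arithmetic.

To access an address, unwrap the outermost table onto an empty stack. If nothing
appears, push $2^\beta$ empty parcels. Move items to an auxiliary stack while
counting down the first digit, and repeat the process with the item now on top
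and the next digit. After reading or replacing the word, go back through the
levels, each time returning the items set aside and wrapping the stack into a
parcel. All this takes $n^{\eps/2}(\log n)^{O(1)}$ steps, with load
$O(2^\beta+\log n)$.

Storing the input takes $n$ accesses, and the computation $O(n^{k-\eps})$ more.
Since $k\ge2$ and $\eps<1$, the parcel machine takes $O(n^k)$ steps. Its load is
$O(n)$, and Proposition~\ref{prop-parcel} applies.
\end{proof}

\section{Consequences and extensions}

\subsection{Exponents and hierarchies}

For a language $A$ in \Ptime{} define its time and space exponents by
\[
\mathsf{t}(A):=\inf\{a: A\in\RAM(n^a)\},\qquad
\mathsf{s}(A):=\inf\{a: A\in\TISP(\poly,n^a)\}.
\]
Corollary~\ref{cor-time} and Theorems~\ref{thm-space}, \ref{thm-turing}
and~\ref{thm-ram} combine as follows.

\begin{cor}\label{cor-exponents}
For $d\ge1$ and $k\ge2$,
\begin{align*}
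\mathsf{s}(A)<d\ &\Longrightarrow\ A\in\Rank_d\ \Longrightarrow\
\mathsf{s}(A)\le d,\\
\mathsf{t}(A)<k\ &\Longrightarrow\ A\in\Depth_k\ \Longrightarrow\
\mathsf{t}(A)\le k .
\end{align*}
So if $\mathsf{s}(A)$ is not an integer, the least rank of a program for $A$ is
$\lceil\mathsf{s}(A)\rceil$. If $\mathsf{t}(A)>1$ is not an integer, the least
depth is $\lceil\mathsf{t}(A)\rceil$.\qed
\end{cor}

By Lemma~\ref{lem-pure}, the statements about rank also hold for pure programs.
Moreover $\mathsf{t}(A)<k$ with $k\ge2$ yields a pure program for which the
polynomial of~\cite{AS} has degree at most $k+1$.

\begin{cor}
$\Depth_k\subsetneq\Depth_{k+1}$ for all $k\ge1$.
\end{cor}
\begin{proof}
We have $\Depth_k\subseteq\RAM(n^k)\subsetneq\RAM(n^{k+1/2})\subseteq
\Depth_{k+1}$. The strict inclusion is the time hierarchy theorem of Cook and
Reckhow~\cite{CR}; their machines with logarithmic cost and ours simulate each
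other with polylogarithmic overhead.
\end{proof}

For the ranks, either outcome would separate two classical complexity classes.

\begin{cor}
$\Rank_d=\Rank_{d+1}$ holds if and only if $\Rank_d=\Ptime$. If this is the case
for some $d$, and in particular if programs over some finite set of types decide
all of \Ptime, then $\Ptime\ne\Pspace$. If it is the case for no $d$, then
$\Logspace\ne\Ptime$.
\end{cor}
\begin{proof}
Every $\Rank_d$ is contained in \Ptime, which gives one direction. Suppose that
$\Rank_d=\Rank_{d+1}$, and put $\theta:=(d+\frac12)/(d+1)<1$. By
Theorems~\ref{thm-turing} and~\ref{thm-space},
\[
\TISP(\poly,n^{d+1})\subseteq\TISP(\poly,n^{\theta(d+1)}).
\]
Padding inputs to length about $n^{a/(d+1)}$, we get
$\TISP(\poly,n^a)\subseteq\TISP(\poly,n^{\theta a})$ for every rational
$a\ge d+1$. A language in \Ptime{} lies in some $\TISP(\poly,n^a)$. Finitely
many applications of the last inclusion put it into
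$\TISP(\poly,n^{d+1})\subseteq\Rank_{d+1}=\Rank_d$.

If $\Rank_d=\Ptime$, then all of \Ptime{} is decidable in space $O(n^{d+1})$,
whereas \Pspace{} is not, by the space hierarchy theorem. Finally,
$\Logspace\subseteq\Rank_1$, so $\Logspace=\Ptime$ would give $\Rank_1=\Ptime$.
\end{proof}

\subsection{Functions}

Corollary~\ref{cor-time} and Theorems~\ref{thm-space}, \ref{thm-turing}
and~\ref{thm-ram} also hold for closed terms of type $\Li{\B}\lin\Li{\B}$ on the
one side, and machines computing non-size-increasing functions on the other. The
upper bounds need no change, since the last message contains the whole output.

For the simulations, let the parcel machine print its output from left to right
and empty its stacks before it halts. Let
$\mathtt{emit}_b:U\otimes U\lin U\otimes U$ take a token from the second list
and use it to put the bit $b$ in front of the first. Add a component $f$ of this
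type to the configurations of Proposition~\ref{prop-parcel}. It starts as the
identity, and printing $b$ replaces it by $f\circ\mathtt{emit}_b$. At the end
all $n$ tokens are in the supply and the clock lists. We concatenate these to
one list $u$, which takes depth $1$. The output is then the first component of
$f(\nil\otimes u)$. The table for short inputs builds its output from the tokens
of the input. Depth and rank are unaffected.

\subsection{Remaining questions}

We do not know whether the $\eps$ in Theorem~\ref{thm-space} can be removed for
$d\ge2$. The two upper bounds come from different algorithms, and we do not
claim that time $n^k$ and space $n^{d+\eps}$ can be achieved together. For pure
programs our results locate the least depth only up to the one extra level of
Lemma~\ref{lem-pure}. Finally, the unfolding used here is specific to lists, and
we have not treated the binary trees of~\cite[Section~5.2]{AS}.

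\begin{thebibliography}{99}

\bibitem{AS}
Klaus Aehlig and Helmut Schwichtenberg.
\newblock A syntactical analysis of non-size-increasing polynomial time
computation.
\newblock {\em ACM Transactions on Computational Logic}, 3(3):383--401, 2002.
arXiv:cs/0011037.

\bibitem{Bennett}
Charles~H. Bennett.
\newblock Time/space trade-offs for reversible computation.
\newblock {\em SIAM Journal on Computing}, 18(4):766--776, 1989.

\bibitem{CR}
Stephen~A. Cook and Robert~A. Reckhow.
\newblock Time bounded random access machines.
\newblock {\em Journal of Computer and System Sciences}, 7(4):354--375, 1973.

\bibitem{CP}
Emanuele Covino and Giovanni Pani.
\newblock Predicative recursion, diagonalization, and slow-growing hierarchies
of time-bounded programs.
\newblock 2015. Available from the research repository of the Universit\`a di
Bari.

\bibitem{DalLago}
Ugo Dal~Lago.
\newblock The geometry of linear higher-order recursion.
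\newblock {\em ACM Transactions on Computational Logic}, 10(2), 2009.
arXiv:cs/0506080.

\bibitem{GH}
Nathaniel Glover and Jan Hoffmann.
\newblock {LFPL}: Revisited and mechanized.
\newblock In {\em Logic in Computer Science (LICS 2026)}, LIPIcs 380,
article~51, 2026. arXiv:2605.12893.

\bibitem{Hennie}
F.~C. Hennie.
\newblock One-tape, off-line Turing machine computations.
\newblock {\em Information and Control}, 8(6):553--578, 1965.

\bibitem{Hofmann99}
Martin Hofmann.
\newblock Linear types and non-size-increasing polynomial time computation.
\newblock In {\em Logic in Computer Science (LICS 1999)}, pages 464--473, 1999.
Journal version in {\em Information and Computation}, 183:57--85, 2003.

\bibitem{Hofmann00}
Martin Hofmann.
\newblock A type system for bounded space and functional in-place update.
\newblock {\em Nordic Journal of Computing}, 7(4):258--289, 2000.

\bibitem{Hofmann02}
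Martin Hofmann.
\newblock The strength of non-size increasing computation.
\newblock In {\em Principles of Programming Languages (POPL 2002)}, pages
260--269, 2002.

\bibitem{HO}
J.~M.~E. Hyland and C.-H.~L. Ong.
\newblock On full abstraction for {PCF}: I, II, and III.
\newblock {\em Information and Computation}, 163(2):285--408, 2000.

\bibitem{Jones}
Neil~D. Jones.
\newblock The expressive power of higher-order types or, life without {CONS}.
\newblock {\em Journal of Functional Programming}, 11(1):55--94, 2001.

\bibitem{Leivant}
Daniel Leivant.
\newblock Ramified recurrence and computational complexity I: Word recurrence
and poly-time.
\newblock In {\em Feasible Mathematics II}, pages 320--343. Birkh\"auser, 1995.

\bibitem{Marion}
Jean-Yves Marion.
\newblock On tiered small jump operators.
\newblock {\em Logical Methods in Computer Science}, 5(1:7):1--19, 2009.

\bibitem{MadH}
Friedhelm Meyer auf~der Heide.
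\newblock A comparison of two variations of a pebble game on graphs.
\newblock {\em Theoretical Computer Science}, 13:315--322, 1981.

\bibitem{Schoepp}
Ulrich Sch\"opp.
\newblock Stratified bounded affine logic for logarithmic space.
\newblock In {\em Logic in Computer Science (LICS 2007)}, pages 411--420, 2007.

\end{thebibliography}
\end{document}
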